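# Global Identification and Optimal State and Parameter Estimation of the Lorenz System with Colored Noise

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Lorenz system is considered with first order colored noise on its states and on one scalar output, such as $x_1+x_3$. Its three parameters and the four noise parameters are unknown, and neither noise is assumed small. Finitely many derivatives of the output cumulants are shown to determine the system and its forcing, for all positive parameter values and for Gaussian measurement noise of any color. For every fixed sampling interval below a threshold, this gives an estimator of all seven parameters that needs no initial guess and attains the Cramér–Rao bound as the record grows. The accompanying state estimate attains the error of the Bayes filter that knows the parameters.

## 1. Introduction

The Extended Kalman Filter (EKF) is a common way to estimate the states and parameters of a chaotic system together. Mombeini and Khaloozadeh [1] applied it to the Lorenz system with output $x_1+x_3$, with one colored noise added to all three states and another added to the output. Their evidence is simulation. It leaves open whether this output determines the parameters, whether they can be found without a good initial guess, and what accuracy is possible.

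Later work answers related questions. For the deterministic system, convergence of parameter learning by nudging is proved in [2], and stability of the inverse problem under nondegeneracy conditions in [3]. Colored forcing is treated in [4] with the state observed. The estimator of [5] allows both process and measurement noise, but needs a measurement matrix of full column rank and a sampling interval tending to zero. Identifiability from partial observations is analyzed in [6] for linear stochastic models and some planar models that are linear in the hidden variable. General likelihood theory [7] gives consistency only up to parameters with the same output law, so it does not decide identifiability.

In this paper the three questions are answered for the sensor and noise direction of [1], and for all others outside an explicit null set. The main new step is an exact recovery of the moments of the hidden states from output cumulants of order at least three.

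Several tools are borrowed. Higher cumulants are a classical way to remove Gaussian noise [8]. Commutators of a generator with an output come from the estimation algebras of Brockett and Mitter; see [9]. The bias correction is a form of indirect inference [10]. Reaching efficiency with a growing set of moments follows the ideas of [11, 12].

## 2. Sampled modeling and its uncertainties

The Lorenz vector field is

$$f(x)=\big(\sigma(x_2-x_1),\ rx_1-x_2-x_1x_3,\ x_1x_2-bx_3\big)^T .$$

Its Jacobian is written $f'$. Its quadratic part is $x_1Jx$, where $Jx=(0,-x_3,x_2)^T$.

In [1] the equation is replaced by its Euler approximation. Euler schemes with Gaussian noise can lose ergodicity [13], so here the differential equation itself is sampled, with interval $h$.

### 2.1 Colored noise on states

With $B$ a standard Brownian motion, the model is

$$\dot x=f(x)+Gw,\qquad dw=-\alpha w\,dt+\sqrt q\,dB,\qquad y=Hx. \tag{1}$$

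The samples of $w$ follow a first order filter with coefficient $e^{-\alpha h}$. The column $G$ and the row $H$ are known and satisfy

$$G_1\ne0,\qquad G_\perp:=(G_2,G_3)\neq0,\qquad HG\ne0. \tag{2}$$

The choice $G=(1,1,1)^T$, $H=(1,0,1)$ of [1] satisfies (2). With this $G$, so does each single coordinate. After rescaling $w$ and the output by known constants, we assume $G_1=1$ and $HG=1$. Put

$$Mx=Jx+x_1JG .$$

Then $f'(x)G=Mx+\text{const}$. The vectors $G$, $MG=2JG$ and $M^2G=2J^2G$ form a basis of $\mathbb R^3$.

### 2.2 Colored noise on output

The record is $z_1,\dots,z_N$, where

$$z_k=y(kh)+v_k,\qquad v_{k+1}=dv_k+e_k,\qquad e_k\sim N(0,R). \tag{3}$$

The $e_k$ are independent, and $v$ is independent of $(x,w)$. Both processes are taken stationary. Lemma 3 shows that (1) has exactly one stationary law $\mu$.

### 2.3 Unknown parameters

Write $\theta=(\sigma,r,b,\alpha,q)$ and $\vartheta=(\theta,d,R)$. For estimation, $\theta$ lies in a known compact box $\Theta\subset(0,\infty)^5$, and $(d,R)$ in a known compact box in $(-1,1)\times(0,\infty)$. The boxes have nonempty interior and may be arbitrarily large. All constants below are uniform over them.

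## 3. Cumulant estimator

### 3.1 Cumulants for identification

Let $\kappa_n(t_1,\dots,t_n)$ be the joint cumulant of $y(t_1),\dots,y(t_n)$, on the region $t_1\le\dots\le t_n$. A *jet of order $n$* is any partial derivative of $\kappa_n$ at the origin, taken from within this region.

**Theorem 1.** *Under (2), there are a finite vector $\mathcal J(\theta)$ of jets of order at least three and a smooth map $\Psi$, defined on an open set containing its range, such that*

$$\Psi(\mathcal J(\theta))=\theta\qquad\text{for every }\theta\in(0,\infty)^5 .$$

The map $\Psi$ is built in Section 5.1 from arithmetic operations and roots. Adding an independent Gaussian process to $y$ does not change cumulants of order at least three. Hence the law of the noisy output on any time interval determines $\theta$, whatever the color of the measurement noise. The noise covariance then follows by subtraction.

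### 3.2 Cumulants for state and parameter estimation

Multiply $\Psi$ by a smooth cutoff equal to one near $\mathcal J(\Theta)$, so that it is defined everywhere and has compact support. Express $\mathcal J$ through derivatives in the gaps $t_{i+1}-t_i$, and replace these by forward differences of step $h$. The result $\mathcal J_h(\theta)$ is a linear function of cumulants of the $z_k$. Let $\hat{\mathcal J}$ be the same expression computed from sample moments.

**First estimate.** With $\Pi$ the projection on $\Theta$, let $\bar\theta$ be the limit of

$$\theta^{i+1}=\Pi\big(\theta^i+\Psi(\hat{\mathcal J})-\Psi(\mathcal J_h(\theta^i))\big). \tag{4}$$

Let $c_j$ be the sample autocovariance of $z$ at lag $j$ minus $\kappa_2(0,jh)$ evaluated at $\bar\theta$. Put $\bar d=c_1/c_0$ and $\bar R=c_0-c_1^2/c_0$, projected on their intervals. If $c_0\le0$, use any fixed admissible values. This defines $\bar\vartheta$.

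**Correction.** Let $\mathbf m_n(\vartheta)$ be the mean of the vector of monomials of degree at most $n$ in $n$ consecutive outputs, and $\hat{\mathbf m}_n$ its average over the record. Put

$$\Gamma_n=\partial_\vartheta\mathbf m_n,\qquad \Omega_n=\lim_N N\operatorname{Cov}\hat{\mathbf m}_n,\qquad W_n=(\Omega_n+n^{-1}I)^{-1},$$

$$\mathcal I^{(n)}=\Gamma_n^TW_n\Gamma_n,\qquad A_n=(\mathcal I^{(n)})^{-1}\Gamma_n^TW_n,$$

$$\hat\vartheta^{(n)}=\bar\vartheta+A_n(\bar\vartheta)\big(\hat{\mathbf m}_n-\mathbf m_n(\bar\vartheta)\big). \tag{5}$$

**States.** Let $\hat x_N^{(m)}$ be the conditional mean of $x(Nh)$ given the last $m$ outputs, computed with parameter $\bar\vartheta$ and projected on the ball of radius $m$.

Let $\mathcal I_N$ be the Fisher information of the whole record.

**Theorem 2.** *There is $h_0\in(0,1]$, depending only on $\Theta,G,H$, such that the following hold for each fixed $h\le h_0$.*

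*(a) For every record, (4) is a contraction of $\Theta$ with factor $1/2$. For every $p\ge2$, $E|\bar\vartheta-\vartheta|^p\le C_pN^{-p/2}$.*

*(b) The limit $\mathcal I=\lim\mathcal I_N/N$ exists and is uniformly positive definite. There is a deterministic sequence $n_N$ such that $\hat\vartheta=\hat\vartheta^{(n_N)}$ satisfies, for every $\vartheta$,*

$$N\,E(\hat\vartheta-\vartheta)(\hat\vartheta-\vartheta)^T\to\mathcal I^{-1}.$$

*(c) For any estimators $\tilde\vartheta$, any $u\in\mathbb R^7$ and any smooth positive probability density $\pi$ on a sub-box,*

$$\liminf_N N\int E\big(u\cdot(\tilde\vartheta-\vartheta)\big)^2\pi\,d\vartheta\ \ge\int u^T\mathcal I^{-1}u\,\pi\,d\vartheta .$$

*The estimator $\hat\vartheta$ attains equality.*

*(d) There is a deterministic sequence $m_N$ such that, for every $\vartheta$,*

$$E\big|\hat x_N^{(m_N)}-E_\vartheta[x(Nh)\mid z_1,\dots,z_N]\big|^2\to0 .$$

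In the sense of (c) and (d), no method, including the EKF, has a smaller limiting error for the parameters or for the states.

## 4. Effect of uncertainty on the Lorenz system

### 4.1 Lorenz system with colored noise

Put $\omega=w/\sqrt q$ and $\xi=(x,\omega)$, so that $\theta$ enters only the drift. Let $P_t$ be the transition semigroup, $L$ its generator, and $B^*=\sup_{t\le1}|B_t|$.

**Lemma 1.** *There are $K,c,C>0$ such that $\|\xi\|=|x|+K|\omega|$ satisfies*

$$\|\xi_t\|\le e^{-ct}\|\xi_0\|+C(1+B^*),\qquad 0\le t\le1 .$$

*Proof.* Let $\varrho$ be the distance from $x$ to $(0,0,\sigma+r)$. The cubic terms and the terms in $x_1x_2$ cancel in the derivative of $\varrho^2$, so

$$\dot\varrho\le-\min(\sigma,1,b)\varrho+C(1+|\omega|).$$

Also $\omega_t=e^{-\alpha t}\omega_0+O(B^*)$. For large $K$, the function $F=\varrho+Ke^{-\alpha t}|\omega_0|$ therefore satisfies $\dot F\le-cF+C(1+B^*)$. ∎

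Call a random variable *tame* if each of its $L^p$ norms is at most $C_pe^{C_p\|\xi_0\|}$. The derivatives of $\xi_t$ with respect to $\xi_0$, $\theta$ and the Brownian path solve linear equations with matrix of size $O(1+\|\xi_t\|)$. Their sources are polynomial in $\xi_t$ and lower derivatives. By Lemma 1 and Gronwall's inequality, their suprema over $t\le1$ are tame.

**Lemma 2.** *Fix $\tau\in(0,1]$, and let $\partial$ be a partial derivative in $\theta$ or $\xi_0$. There is a tame variable $\Lambda$ of mean zero such that*

$$\partial P_\tau g(\xi_0)=E[g(\xi_\tau)\Lambda] \tag{6}$$

*for all continuous $g$ of at most exponential growth. Both sides are continuous in $(\theta,\xi_0)$, and $\xi_\tau$ has a density.*

*Proof.* Let $U_s=\partial\xi_\tau/\partial\xi_s$, with last column $u_s$. The Malliavin matrix is $\mathcal M=\int_0^\tau u_su_s^Tds$. We show that its inverse is tame, using the roughness of $B$ as in [14].

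For a unit row $\eta$, write $\eta U_s=(p(s),\nu(s))$. Then

$$\dot p=-pf'(x),\qquad \dot\nu=\alpha\nu-\sqrt q\,pG,\qquad \varepsilon:=\eta\mathcal M\eta^T=\int_0^\tau\nu^2ds .$$

Suppose $\varepsilon\le1$. Let $C_*$ denote tame variables that do not depend on $\eta$. Call a function *small* if its supremum norm is at most $C_*\varepsilon^\delta$ for a fixed $\delta>0$. We use the interpolation inequalities

$$\|g\|_\infty\le C\|g\|_{L^2}^{2/3}\|g\|_{C^1}^{1/3},\qquad \|\dot g\|_\infty\le C\|g\|_\infty^{1/4}\|g\|_{C^{4/3}}^{3/4}.$$

They show that $\nu$ and $\dot\nu$ are small, and hence so is $pG$.

Suppose $pv$ is small for a constant vector $v$. Its second derivative is $F-w\,pMv$, where $F$ and $pMv$ have tame Lipschitz norms. Since $w$ has tame $C^{1/3}$ norm, two interpolations show that this second derivative is small. Comparing its values on an interval of length $\ell$ containing $s$ gives

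$$|p(s)Mv|\operatorname{osc}B\le C_*(\varepsilon^\delta+\ell).$$

On every such interval, $\operatorname{osc}B\ge\ell^{2/3}/C_*$. Indeed, on a dyadic interval, Brownian scaling gives $P(\operatorname{osc}B<a\ell^{2/3})\le C_k(a\ell^{1/6})^k$ for all $k$. These bounds are summable over dyadic intervals when $k>6$. Every interval contains a dyadic one of at least a quarter of its length.

Taking $\ell=\tau\varepsilon^\delta$, or $\ell\to0$ if $\varepsilon=0$, shows that $pMv$ is small. Thus $\nu$, $pG$, $pMG$ and $pM^2G$ are small. At $s=\tau$ this gives $1=|\eta|\le C_*\varepsilon^\delta$, so $\mathcal M^{-1}$ is tame.

Let $\Lambda$ be the Skorokhod integral of $s\mapsto u_s^T\mathcal M^{-1}\partial\xi_\tau$. It has mean zero and is tame by Meyer's inequality. Integration by parts gives the density, and gives (6) for smooth compactly supported $g$ [15]. The integrand and its Malliavin derivative are pathwise continuous in $(\theta,\xi_0)$, with locally bounded moments. So $\Lambda$ is continuous in every $L^p$. The integrated form of (6) now extends to the stated $g$ by approximation. ∎

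**Lemma 3.** *System (1) has a unique stationary law $\mu_\theta$. It has a density and all exponential moments. Fix $\tau\in(0,1]$ and let $V=e^{\beta\|\xi\|}$ with $\beta$ sufficiently large. There is $\rho<1$ such that, for measurable $|g|\le V$,*

$$|P_\tau^ng-\mu_\theta g|\le C\rho^nV,\qquad |\mu_\theta g-\mu_{\theta'}g|\le C|\theta-\theta'| . \tag{7}$$

*Proof.* We first show that, from any point, any neighborhood of the origin has positive probability at all large times.

Put $\zeta=(x_2,x_3)-x_1G_\perp$. With $J$ acting as the quarter turn of the plane,

$$\dot\zeta=x_1J(\zeta+x_1G_\perp)+\text{terms linear in }(x_1,\zeta).$$

Any smooth path $x_1$ with the right initial value and slope is produced by $w=\dot x_1-\sigma(x_2-x_1)$. Since $\zeta$ is continuous under bounded $L^2$ approximation of $x_1$, we may use piecewise constant $x_1$ as a control.

Hold $x_1=U$ for time $2\pi/U$, and then $x_1=-U$ for the same time. As $U\to\infty$, the path $\zeta/U$ converges to the two circles through zero with centers $\mp G_\perp$. Their union meets both sides of the line $\zeta_1=0$, so for large $U$ the path crosses this line.

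From that moment set $x_1=0$. The line is then invariant, and on it $\dot\zeta=-b\zeta$ and $w=0$. So the state tends to the origin. The claim follows because the solution is continuous in $B$ and Wiener measure has full support.

By Lemma 2, each $P_\tau^n$ is strong Feller. Having a reachable point, each is irreducible. Hence $P_\tau$ is aperiodic and compact sets are small in the sense of [16, Chapter 6]. Lemma 1 gives

$$P_\tau V\le CV^{e^{-c\tau}}\le V/2+C' .$$

Such a drift condition for an irreducible aperiodic chain with small sublevel sets gives a unique invariant law, which integrates $V$, and the first bound in (7) for each $\theta$ [16, Chapter 16]. By uniqueness, this law is invariant for all $P_t$. It has a density by Lemma 2.

For large $\beta$, Lemmas 1 and 2 give $E[V(\xi_\tau)|\Lambda|]\le CV(\xi_0)$. So $\theta\mapsto P^\theta_\tau$ is Lipschitz in the $V$-weighted operator norm. If a power of $P_\tau^\theta$ contracts modulo constants, it also contracts for nearby $\theta$. Compactness then makes $C$ and $\rho$ uniform. The second bound follows from

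$$\mu_{\theta'}g-\mu_\theta g=\sum_{n\ge0}\mu_{\theta'}(P^{\theta'}_\tau-P^\theta_\tau)\big((P_\tau^\theta)^ng-\mu_\theta g\big).\qquad∎$$

### 4.2 Cumulants of the output

Regard functions as multiplication operators. For differential operators with polynomial coefficients, define

$$DA=[L,A],\qquad y_j=D^jy,\qquad \langle A\rangle=\mu(A1).$$

Let $\langle A_1;\dots;A_n\rangle$ be the coefficient of $s_1\cdots s_n$ in

$$\log\langle(1+s_1A_1)\cdots(1+s_nA_n)\rangle,\qquad s_i^2=0 .$$

For functions this is the usual joint cumulant under $\mu$. For $n\ge2$ it is unchanged when constants are added to the $A_i$. A *bracket of degree $k$* is an iterated commutator of $k$ of the operators $y_j$.

**Lemma 4.** *Each $\kappa_n$ is smooth up to the boundary of its region. Each derivative is bounded and Lipschitz in $\theta\in\Theta$, uniformly over gaps at most one. If $A_1,\dots,A_k$ are brackets of total degree $n$, then $\langle A_1;\dots;A_k\rangle$ is a fixed integer combination of jets of order $n$.*

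*Proof.* The Markov property gives

$$E[y(t_1)\cdots y(t_n)]=\mu\big(yP_{t_2-t_1}y\cdots P_{t_n-t_{n-1}}y\big).$$

By tameness, $P_t$ and $L$ preserve the smooth functions of $(\xi,\theta)$ whose derivatives all grow at most exponentially in $\xi$. On these functions $\partial_tP_t=LP_t=P_tL$. Each time derivative of the moment is therefore $\mu_\theta g_\theta$ with $|g_\theta|+|\partial_\theta g_\theta|\le CV$. Lemma 3 with $\tau=1$ proves the regularity.

Differentiation in $t_i$ replaces the $i$th factor $A$ by $LA-AL$. This includes the two end factors, since $\mu L=0$ and $L1=0$. The formula for cumulants in terms of moments then gives

$$\partial_{t_1}^{j_1}\cdots\partial_{t_n}^{j_n}\kappa_n(0)=\langle y_{j_1};\dots;y_{j_n}\rangle .$$

Finally, $(1+sA)(1+s'A')-(1+s'A')(1+sA)=ss'[A,A']$. Expanding the logarithm with $s^2=s'^2=0$ yields

$$\langle\dots;[A,A'];\dots\rangle=\langle\dots;A;A';\dots\rangle-\langle\dots;A';A;\dots\rangle .$$

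Repeated use of this identity removes all commutators. ∎

### 4.3 Lorenz system with perturbed parameters

Fix $h\le1$. By (7) and (3), the sequence $z_k$ is strongly mixing at a uniform exponential rate and has all exponential moments.

**Lemma 5.** *The density $p_m$ of $(z_1,\dots,z_m)$ is positive and $C^1$ in $\vartheta$. Its score $S_m=\partial_\vartheta\log p_m$ satisfies $\|S_m\|_4\le C\sqrt m$. For a polynomial $F$ in these outputs, $EF$ is $C^1$ with gradient $E[FS_m]$.*

*Proof.* Write $\xi^k=\xi_{kh}$, and let $\Lambda_k$ be the weight in (6) for $\theta$ on the $k$th step. The $\Lambda_k$ are martingale differences with bounded moments of every order.

Let $F$ be a continuous function of $\xi^1,\dots,\xi^m$ of at most exponential growth. If the chain starts from the origin at step $-n$, the product rule and (6) give

$$\partial_\theta EF=\sum_{-n<k\le m}E[F\Lambda_k].$$

By (7) and the zero conditional mean of $\Lambda_k$, the terms with $k\le0$ are $O(\rho^{|k|})$. Also by (7), each term converges to its stationary value as $n\to\infty$, uniformly in $\theta$. Thus the stationary mean is $C^1$, with gradient $E[F\tilde S]$, where

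$$\tilde S=\sum_{k\le0}E[\Lambda_k\mid\xi^0]+\sum_{k=1}^m\Lambda_k .$$

Testing against bounded functions in (7) shows that the terms of the first sum decay geometrically in $L^1$. By interpolation they do so in $L^4$. Burkholder's inequality then gives $\|\tilde S\|_4\le C\sqrt m$.

Append to $\tilde S$ the Gaussian score of $v_1,\dots,v_m$ in $(d,R)$. It is also a martingale and obeys the same bound. Now $p_m(z)$ is the mean of the Gaussian density of $v$ evaluated at $(z_k-y(kh))_k$. Differentiating gives $S_m=E[\tilde S\mid z_1,\dots,z_m]$, and the assertions follow. ∎

## 5. Cumulant estimation of the Lorenz system

### 5.1 Identification of the parameters: proof of Theorem 1

Call a scalar function of $\theta$ *known* if it is a smooth function of finitely many jets of order at least three, on an open set containing their range. Sums, products, quotients with nonvanishing denominator, and roots of positive known quantities are known.

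Let $\mathcal K$ consist of the linear combinations of brackets of degree at least two with known coefficients, plus an additive constant that may depend on $\theta$ in any way. Lemma 4 gives two facts:

- If a sum of brackets of degree at least three equals a constant, that constant is known.
- Joint cumulants of two or more functions in $\mathcal K$ are known.

Since $D$ is a derivation and $Dy_j=y_{j+1}$, it preserves $\mathcal K$. The aim is to show that $x_1,x_2,x_3\in\mathcal K$.

**Step 1: one bracket.** In the variables $(x,w)$,

$$L=(f+Gw)\cdot\nabla-\alpha w\partial_w+\tfrac q2\partial_w^2 .$$

Write $\partial_v=v\cdot\nabla$. Then $Dg=Lg+q(\partial_wg)\partial_w$ for a function $g$, and $D\partial_w=\alpha\partial_w-\partial_G$. Put

$$a=Hf'G,\qquad \gamma=HMG,\qquad k=Hf'(f+Gw)-\alpha w .$$

Using $HG=1$,

$$y_1=Hf+w,\qquad y_2=q\partial_w+k,\qquad y_3=q(a\partial_w-\partial_G)+Lk .$$

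Direct differentiation gives

$$\partial_wk=a-\alpha,\qquad La=HMf+\gamma w,\qquad \partial_Gk=La+H(f')^2G,$$

$$\partial_wLk=La+\partial_Gk-\alpha(a-\alpha).$$

The vector field parts of $y_2$ and $y_3$ commute. So $\Phi=[y_3,y_2]$ is the function

$$\Phi=q\,(a\,\partial_wk-\partial_Gk-\partial_wLk)=q\big(a^2-\alpha^2-2H(f')^2G-3HMf-3\gamma w\big). \tag{8}$$

**Step 2: derivatives from commutators.** For any operator $A$, define

$$TA=[y_2,DA],\qquad ZA=-[y_3,DA]-DTA .$$

Both maps send a bracket to a sum of brackets of one higher degree.

If $g$ is a function of $x$ alone, then $Dg=(f+Gw)\cdot\nabla g$ and $\partial_GDg=D\partial_Gg+(f'G)\cdot\nabla g$. Hence

$$Tg=q\,\partial_Gg,\qquad Zg=q\,(f'G-aG)\cdot\nabla g .$$

The field $f'G-aG$ is affine, with linear part $\tilde M=M-GHM$. Define $T_0=T$ and $T_{j+1}=T_jZ-ZT_j$. Then

$$T_jg=q^{j+1}\partial_{\tilde M^jG}\,g . \tag{9}$$

The vectors $G,\tilde MG,\tilde M^2G$ arise from $G,MG,M^2G$ by a triangular change with unit diagonal. So they form a basis, which does not depend on $\theta$. Once $q$ is known, every partial derivative of $g$ is therefore a combination of $T_0g,T_1g,T_2g$ with known coefficients.

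**Step 3: the states when $(H_2,H_3)\ne0$.** By (8), the function

$$\varphi=\Phi/q+3\gamma y_1$$

is a quadratic polynomial in $x$ alone. Use the coordinates

$$x_1,\qquad \lambda=H_2x_2+H_3x_3,\qquad \lambda'=H_3x_2-H_2x_3 ,$$

and note that $\lambda'(G)=\gamma/2$. The quadratic parts of $a^2$, $H(f')^2G$, $HMf$ and $Hf$ are, respectively,

$$(\lambda'+\gamma x_1/2)^2,\qquad -x_1(\lambda+\lambda(G)x_1),\qquad -x_1\lambda,\qquad x_1\lambda' .$$

Thus the quadratic part of $\varphi$ is

$$\varphi_2=\lambda'^2+4\gamma x_1\lambda'+5x_1\lambda+\big(2\lambda(G)+\gamma^2/4\big)x_1^2 . \tag{10}$$

This form does not depend on $\theta$, and its Hessian in these coordinates has determinant $-50$. For the model of [1], $\gamma=1$ and $4\varphi_2=5x_1^2+8x_1x_2+x_2^2+10x_1x_3$.

If $\gamma\ne0$, the identity $[y_2,\Phi]=-3\gamma q^2$ shows that $q$ is known. If $\gamma=0$, then $\lambda(G)\ne0$ because $G_\perp\neq0$. In that case $\Phi=q\varphi$ and $T^2\Phi=14\lambda(G)q^3$, so again $q$ is known.

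Each $T_j\varphi$ now lies in $\mathcal K$. By (9), so do the three partial derivatives of $\varphi$. Since (10) is nondegenerate, $x_1,x_2,x_3\in\mathcal K$.

**Step 4: the states when $H=(1,0,0)$.** Now $HM=0$ and $a$ is constant. Put

$$\psi_2=(Mx)_2=-x_3-G_3x_1,\qquad \psi_3=(Mx)_3=x_2+G_2x_1 .$$

Up to additive constants,

$$\Phi=-2q\sigma\psi_2,\qquad Z\Phi=2q^2\sigma\psi_3,\qquad Z^2\Phi=-q^2\Phi .$$

Since $\mu$ has a density, $\operatorname{Var}\Phi>0$. Hence $q^2=-\operatorname{Cov}(Z^2\Phi,\Phi)/\operatorname{Var}\Phi$ is known. The exact identities

$$T\Phi=4q^2\sigma G_3,\qquad TZ\Phi=4q^3\sigma G_2$$

show that $\sigma$ is known. So $\psi_2,\psi_3\in\mathcal K$.

The function $D(G_2\psi_2+G_3\psi_3)=G_3f_2-G_2f_3$ belongs to $\mathcal K$ and depends on $x$ alone. Its derivative along $(0,G_2,G_3)$ is $-|G_\perp|^2x_1+\text{const}$. By (9), $x_1\in\mathcal K$, and then $x_2,x_3\in\mathcal K$.

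**Step 5: the parameters.** In both cases the components of $x$ and of $\dot x=Dx=f+Gw$ belong to $\mathcal K$. Let $\bar x=Ex$ and $X=x-\bar x$. The matrix $\Sigma=EXX^T$ is known, and it is invertible because $\mu$ has a density.

The rows $l_2=(-G_2,1,0)$ and $l_3=(-G_3,0,1)$ annihilate $G$, so

$$l_i\dot x=l_if(\bar x)+l_if'(\bar x)X+X_1\,l_iJX .$$

Taking covariances with $X$ gives

$$l_if'(\bar x)=E\big[(l_i\dot x-X_1\,l_iJX)X^T\big]\Sigma^{-1}.$$

The right side involves only second and third cumulants of functions in $\mathcal K$. So the following two rows are known:

$$l_2f'(\bar x)=(G_2\sigma+r-\bar x_3,\ -G_2\sigma-1,\ -\bar x_1),$$

$$l_3f'(\bar x)=(G_3\sigma+\bar x_2,\ \bar x_1-G_3\sigma,\ -b).$$

The last entries give $\bar x_1$ and $b$. The middle entries give $\sigma$, since $G_\perp\ne0$. The first entries give $\bar x_2$ and $r-\bar x_3$. Stationarity of $x_3$ gives $b\bar x_3=\bar x_1\bar x_2+\Sigma_{12}$, and hence $r$.

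Finally, $w=\dot x_1-\sigma(x_2-x_1)\in\mathcal K$, so $\alpha=q/(2\operatorname{Var}w)$ is known. Finitely many jets were used, and the case distinctions depend only on $G$ and $H$. ∎

### 5.2 Estimation from samples: proof of Theorem 2(a)

A forward difference quotient is an average of the corresponding derivative over points at distance $O(h)$ from the origin. By Lemma 4, $\Delta=\mathcal J_h-\mathcal J$ therefore has supremum and Lipschitz constant $O(h)$ on $\Theta$. By Theorem 1,

$$\Psi(\mathcal J_h(\theta))-\theta=\int_0^1\Psi'(\mathcal J+s\Delta)\,ds\ \Delta .$$

This function also has Lipschitz constant $O(h)$. Choose $h_0$ so that the constant is at most $1/2$ for $h\le h_0$. Then (4) is a contraction with factor $1/2$.

When $\hat{\mathcal J}=\mathcal J_h(\theta)$, its fixed point is $\theta$. Therefore

$$|\bar\theta-\theta|\le2\,|\Psi(\hat{\mathcal J})-\Psi(\mathcal J_h(\theta))| .$$

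Take all sample moments in $\bar\vartheta$ from $\hat{\mathbf m}_{n_0}$, for a fixed sufficiently large $n_0$. The true value of $c_0$ is $R/(1-d^2)$, which is bounded away from zero. Polynomials are locally Lipschitz and the boxes are bounded, so

$$|\bar\vartheta-\vartheta|\le C\,|\hat{\mathbf m}_{n_0}-\mathbf m_{n_0}(\vartheta)| \tag{11}$$

for every value of $\hat{\mathbf m}_{n_0}$.

A centered average of $N$ terms of a stationary, exponentially mixing sequence with all moments has $L^p$ norm $O(N^{-1/2})$ [17]. With (11), this proves (a). ∎

Replacing $\hat{\mathbf m}_{n_0}$ by $\mathbf m_{n_0}(\vartheta')$ in (11) gives

$$|\vartheta'-\vartheta|\le C|\mathbf m_{n_0}(\vartheta')-\mathbf m_{n_0}(\vartheta)| .$$

So the sampled output determines all seven parameters within the boxes. It also follows that $\Gamma_{n_0}^T\Gamma_{n_0}$, and hence $\mathcal I^{(n_0)}$, is uniformly positive definite.

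### 5.3 Optimal parameter estimation: proof of Theorem 2(b) and (c)

**The information rate.** For a polynomial $F$ in finitely many outputs, let $\Omega(F)$ be the limit of $N^{-1}$ times the variance of the sum of $N$ consecutive shifts of $F$. For $u\in\mathbb R^7$, put

$$Q(u)=\sup_F\{2\,u\cdot\partial_\vartheta EF-\Omega(F)\},\qquad i_m=u^T\mathcal I_mu .$$

Lemma 5 gives $i_m=O(m)$. Also,

$$u^T\mathcal I^{(n)}u=\sup_c\{2c^T\Gamma_nu-c^T\Omega_nc-|c|^2/n\},$$

and these numbers increase to $Q(u)$.

Let $U$ be the sum of the shifts of $F$ within the record. Then $i_N\ge2\operatorname{Cov}(u\cdot S_N,U)-\operatorname{Var}U$. By Lemma 5, this gives $\liminf i_N/N\ge Q(u)$.

For the converse, polynomials are dense in $L^4$ for a law with exponential moments. Choose a centered polynomial $F_m(z_1,\dots,z_m)$ with $\|F_m-u\cdot S_m\|_4\le1$. Both $u\cdot\partial_\vartheta EF_m$ and $\operatorname{Var}F_m$ equal $i_m+O(\sqrt m)$.

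Put $\ell=\lceil\sqrt m\rceil$, and split the shifts of $F_m$ into residue classes modulo $m+\ell$. By mixing and the $L^4$ bound, two terms $j$ places apart in one class have covariance $O(m\rho^{j\ell/2})$ for some $\rho<1$. Minkowski's inequality over the classes gives

$$\Omega(F_m)\le(m+\ell)\big(i_m+O(\sqrt m)\big).$$

Taking $F=F_m/m$ yields $Q(u)\ge i_m/m-o(1)$. Consequently $\mathcal I$ exists and

$$Q(u)=u^T\mathcal Iu,\qquad \mathcal I^{(n)}\uparrow\mathcal I . \tag{12}$$

In particular, $\mathcal I\ge\mathcal I^{(n_0)}$ is uniformly positive definite.

**The error of the corrected estimate.** Fix $n\ge n_0$. By Lemma 5 and uniform mixing, $\Gamma_n$, $\Omega_n$ and $A_n$ are continuous, and the limit defining $\Omega_n$ is uniform. Since $A_n\Gamma_n=I$, Taylor's formula, (5) and part (a) give

$$\hat\vartheta^{(n)}-\vartheta=A_n(\vartheta)\big(\hat{\mathbf m}_n-\mathbf m_n(\vartheta)\big)+o(N^{-1/2})$$

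in $L^2$, uniformly in $\vartheta$. So $N$ times the mean square error matrix converges uniformly to

$$\Sigma_n=A_n\Omega_nA_n^T\le(\mathcal I^{(n)})^{-1}.$$

In the supremum defining $Q(\mathcal I^{-1}u)$, take the polynomial with coefficient row $u^TA_n$. By (12),

$$u^T\mathcal I^{-1}u\ge2u^T\mathcal I^{-1}u-u^T\Sigma_nu .$$

Thus $\mathcal I^{-1}\le\Sigma_n\le(\mathcal I^{(n)})^{-1}$, and $\Sigma_n\to\mathcal I^{-1}$ boundedly.

Choose increasing $N_n$ such that the uniform error in the convergence to $\Sigma_n$ is at most $1/n$ for $N\ge N_n$. Put $n_N=n$ for $N_n\le N<N_{n+1}$. This proves (b). Bounded convergence gives the equality in (c).

**The lower bound.** This is the van Trees argument [18]. Let $\chi$ be a smooth vector field compactly supported inside the sub-box, and put

$$Y=\chi\cdot S_N+\operatorname{div}(\chi\pi)/\pi=\operatorname{div}(\chi\pi p_N)/(\pi p_N).$$

For an estimator of finite risk, integration by parts in $\vartheta$ and $ES_N=0$ give

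$$\int E[u\cdot(\tilde\vartheta-\vartheta)\,Y]\,\pi=\int (u\cdot\chi)\,\pi,\qquad \int EY^2\,\pi=\int\chi^T\mathcal I_N\chi\,\pi+O(1).$$

By the Cauchy–Schwarz inequality and bounded convergence, the lower limit in (c) is at least

$$\Big(\int (u\cdot\chi)\,\pi\Big)^2\Big/\int\chi^T\mathcal I\chi\,\pi .$$

Let $\chi\to\mathcal I^{-1}u$ in $L^2(\pi)$. ∎

### 5.4 State estimation with unknown parameters: proof of Theorem 2(d)

Let $g$ be the Gaussian density of $(v_1,\dots,v_m)$, and put $\mathbf y=(y(h),\dots,y(mh))$. The conditional mean of the state given a window $\mathbf z$ of $m$ outputs is

$$E[x(mh)\,g(\mathbf z-\mathbf y)]\,/\,E[g(\mathbf z-\mathbf y)] .$$

By the proof of Lemma 5, it is jointly continuous in $(\mathbf z,\vartheta)$. Its projection on the ball of radius $m$ is also bounded.

The laws of the windows are tight, uniformly in $\vartheta$. So for fixed $m$, part (a) shows that replacing $\bar\vartheta$ by $\vartheta$ changes $\hat x_N^{(m)}$ by $o(1)$ in $L^2$, uniformly in $\vartheta$. Choose $m_N\to\infty$ slowly enough that this remains true. The effect of the projection also vanishes in $L^2$, because $E|x|^4<\infty$.

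By stationarity, it remains to compare

$$E[x(0)\mid z_{1-m_N},\dots,z_0]\qquad\text{and}\qquad E[x(0)\mid z_{1-N},\dots,z_0].$$

By martingale convergence, both tend in $L^2$ to $E[x(0)\mid z_k,\ k\le0]$. ∎

## 6. Conclusion

Under (2), one scalar output determines the Lorenz parameters and both colored noises, for all positive parameter values and noise levels. From a sampled record, the parameters can be estimated without an initial guess at the Cramér–Rao bound, and the states at the Bayes filtering error.

The estimation results concern long stationary records of the differential equation. The threshold $h_0$ and the sequences $n_N$, $m_N$ are shown to exist but are not evaluated, so the particular Euler simulation of [1], with step $0.01$ and 700 samples, is not certified. The estimators use exact expectations under the model, and their computational cost is not studied.
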